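\documentclass[11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem*{theoA}{Theorem A}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\bom}{\overline{\Omega}}
\newcommand{\io}{\int_\Omega}
\newcommand{\vp}{\varphi}
\newcommand{\Tinf}{\Theta_\infty}
\newcommand{\T}{\mathcal{T}}

\begin{document}
\title{A short proof of stabilization for rough solutions\\
in one-dimensional nonlinear thermoelasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study the thermoelastic system
\[
  \left\{\begin{array}{l}
  u_{tt}=u_{xx}-\big(f(\Theta)\big)_x,\\[1mm]
  \Theta_t=\Theta_{xx}-f(\Theta)u_{xt}
  \end{array}\right.
\]
on a bounded interval $\Om$ with clamped and insulated ends, where $f(0)=0$ and $f'$ is
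continuous, positive and bounded. Winkler proved that all initial data of finite energy with
nonnegative, nontrivial temperature admit a weak solution for which
\[
  u(\cdot,t)\to0 \quad\mbox{and}\quad \Theta(\cdot,t)\to\Tinf>0
  \qquad\mbox{in } L^\infty(\Om) \mbox{ as } t\to\infty,
\]
the second limit being taken outside a null set of times. Starting from the same existence
theorem, we give a short proof that needs neither a Moser iteration nor a regularized system.
The main step is to test the equation for $(\Theta-\Tinf)^2$ once, against a solution of the
backward heat equation. The argument applies to every weak solution in the known existence
class, and leaves no exceptional times.
\end{abstract}

\section{Introduction}
The displacement $u$ and the temperature $\Theta$ of a thermoelastic string occupying a bounded
open interval $\Om$ are described, in a simple nonlinear model, by
\begin{equation}\label{0}
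  \left\{\begin{array}{ll}
  u_{tt}=u_{xx}-\big(f(\Theta)\big)_x, & x\in\Om,\ t>0,\\[1mm]
  \Theta_t=\Theta_{xx}-f(\Theta)u_{xt}, & x\in\Om,\ t>0,\\[1mm]
  u=0,\quad \Theta_x=0, & x\in\partial\Om,\ t>0,\\[1mm]
  (u,u_t,\Theta)(x,0)=(u_0,u_{0t},\Theta_0)(x),\qquad & x\in\Om.
  \end{array}\right.
\end{equation}
Heat conduction is the only source of dissipation here, and a basic question is whether it
brings the whole system to equilibrium. For smooth solutions of related systems that start near
a constant state, affirmative answers go back to Slemrod (\cite{slemrod}; see also
\cite{racke_shibata}).

\medskip\noindent
{\bf Large data with additional regularity.}\quad
For linear $f$ and data in $W^{2,2}\times W^{1,2}\times W^{1,2}$ with positive temperature,
Bies and Cie\'slak established global solvability and convergence to equilibrium
(\cite{BC1}, \cite{BC2}). The exponential rate was determined in \cite{CJS}. Bies and Fuest
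extended existence and convergence to nonlinear $f$ and to temperature-dependent conductivities
(\cite{BF}). The convergence proofs in \cite{BC2} and \cite{BF} obtain compactness from
time-independent bounds on higher derivatives, which data of merely finite energy do not
provide.

\medskip\noindent
{\bf Main results: Stabilization at finite energy.}\quad
We assume throughout that, for some $K_f>0$,
\begin{equation}\label{f}
  f\in C^1([0,\infty)),\qquad f(0)=0,\qquad 0<f'\le K_f \ \mbox{ on } [0,\infty),
\end{equation}
and that
\begin{equation}\label{init}
  u_0\in W_0^{1,2}(\Om),\qquad u_{0t}\in L^2(\Om),\qquad
  0\le\Theta_0\in L^1(\Om),\quad \Theta_0\not\equiv0.
\end{equation}
Existence in this setting was settled in \cite[Theorem 1.2]{W1}. We quote that result in the
form used in \cite{W2}.

\begin{theoA}
Under the hypotheses \eqref{f} and \eqref{init}, problem \eqref{0} has a global weak solution
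(see Definition~\ref{dw}) such that
\begin{equation}\label{reg}
  \left\{\begin{array}{l}
  u\in C^0(\bom\times[0,\infty))\cap L^\infty((0,\infty);W_0^{1,2}(\Om)),\qquad
  u_t\in L^\infty((0,\infty);L^2(\Om)),\\[1mm]
  \Theta\in C^0_w([0,\infty);L^1(\Om))\cap L^2_{loc}((0,\infty);W^{1,2}(\Om)),\\[1mm]
  \Theta\in\bigcap_{q\in[1,2)}L^q_{loc}([0,\infty);L^\infty(\Om))\cap
  \bigcap_{q\in[1,\frac43)}L^q_{loc}([0,\infty);W^{1,2}(\Om)),
  \end{array}\right.
\end{equation}
and such that for each $\tau>0$ and some $C(\tau)>0$,
\begin{equation}\label{bounds}
  C(\tau)^{-1}\le\Theta\le C(\tau)\qquad\mbox{a.e.~in } \Om\times(\tau,\infty).
\end{equation}
\end{theoA}

Theorem A makes no assertion about convergence. Building on it and on the approximation scheme
behind it, Winkler showed in \cite[Theorem 1.1]{W2} that one such solution stabilizes uniformly
in both components, with a null set of times excluded for $\Theta$. Our purpose is to give a
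short proof of that theorem. The proof yields the following slightly stronger form at no extra
cost.

\begin{theo}\label{main}
Let $\Om\subset\R$ be a bounded open interval, and assume \eqref{f} and \eqref{init}. Then
\eqref{0} has a global weak solution satisfying \eqref{reg} and \eqref{bounds}. For every such
solution there is $\Tinf>0$ such that
\begin{equation}\label{conv}
  \|u(\cdot,t)\|_{L^\infty(\Om)}\to0
  \quad\mbox{and}\quad
  \|\Theta(\cdot,t)-\Tinf\|_{L^\infty(\Om)}\to0
  \qquad\mbox{as } t\to\infty.
\end{equation}
\end{theo}

The closest later work is \cite{BC3}. For linear $f$ and energy-conserving solutions in this
class, Bies and Cie\'slak construct there a Lyapunov functional which identifies $\Tinf$ and
gives exponential convergence of $(u,u_t,\Theta)$ in $W_0^{1,2}\times L^2\times L^2$. Their
stabilization theorem covers neither nonlinear $f$ nor uniform convergence of $\Theta$. We do
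not address rates or the value of $\Tinf$.

\medskip\noindent
{\bf Difficulties and method.}\quad
As in \cite[Lemma 3.1]{W2}, the entropy balance provides a number $\Tinf$ for which
$y(t):=\|\Theta(\cdot,t)-\Tinf\|_{L^\infty(\Om)}^2$ tends to zero on average. The difficulty is
to exclude short peaks of $y$, because the term $f'(\Theta)\Theta_xu_t$ in the weak temperature
equation is only known to be integrable in space. In \cite[Lemma 3.2]{W2} this is done by a
Moser iteration with time-dependent weights.

We observe instead that the square of $d:=\Theta-\Tinf$ formally satisfies
\begin{align*}
  (d^2)_t-(d^2)_{xx}
  &=-2\Theta_x^2+2\big(f(\Theta)+f'(\Theta)d\big)\Theta_xu_t-\big(2f(\Theta)d\,u_t\big)_x\\
  &\le Cu_t^2-\big(2f(\Theta)d\,u_t\big)_x.
\end{align*}
The product $\Theta_xu_t$ has been absorbed pointwise. What remains is bounded in
$(W^{1,2}(\Om))^\star$ uniformly in time, so a single test against the backward heat flow gives
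\begin{equation}\label{idea}
  y(t)\le y(s)+C(t-s)^{\frac14}
\end{equation}
(Lemma~\ref{key}). This rules out peaks. Testing with the deviation from a constant times a
Green function is a classical device for systems with quadratic gradient growth
(cf.~\cite{HW}, \cite{struwe}); the point here is that it replaces the entire iteration.

For $u$, we pass to the limit along time translates directly in the weak formulation. This is
the usual invariance argument, used for regular solutions in \cite[Section 7]{BF}. Weak
convergence of $u_t$ suffices for it. We therefore need neither the strong convergence of
approximate temperature gradients nor the dual-norm estimates of \cite[Section 4]{W2}.
Theorem A is the only result on \eqref{0} that we use without proof.

\section{Preliminaries: Weak solutions and a chain rule}
The solution concept is that of \cite{W1} and \cite{W2}.

\begin{defi}\label{dw}
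A global weak solution of \eqref{0} consists of functions
\[
  u\in C^0([0,\infty);L^1(\Om))\cap L^1_{loc}([0,\infty);W_0^{1,1}(\Om)),\qquad
  0\le\Theta\in L^1_{loc}([0,\infty);W^{1,1}(\Om))
\]
for which $u_t$, $f'(\Theta)\Theta_x$, $f'(\Theta)\Theta_xu_t$ and $f(\Theta)u_t$ are locally
integrable on $\bom\times[0,\infty)$, and for which
\begin{equation}\label{wu}
  \int_0^\infty\!\!\io u\vp_{tt}-\io u_{0t}\vp(\cdot,0)+\io u_0\vp_t(\cdot,0)
  =-\int_0^\infty\!\!\io\big\{u_x\vp_x+f'(\Theta)\Theta_x\vp\big\}
\end{equation}
whenever $\vp\in C_0^\infty(\Om\times[0,\infty))$, and
\begin{equation}\label{wt}
  -\int_0^\infty\!\!\io\Theta\vp_t-\io\Theta_0\vp(\cdot,0)
  =\int_0^\infty\!\!\io\big\{-\Theta_x\vp_x+f'(\Theta)\Theta_xu_t\vp+f(\Theta)u_t\vp_x\big\}
\end{equation}
whenever $\vp\in C_0^\infty(\bom\times[0,\infty))$.
\end{defi}

From now on $\Om=(0,L)$, $V:=W^{1,2}(\Om)\hookrightarrow C^0(\bom)$, and $\|\cdot\|_p$ is the
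norm of $L^p(\Om)$. We fix a global weak solution satisfying \eqref{reg} and \eqref{bounds},
and constants $M>m>0$ and $K>0$ with
\begin{equation}\label{K}
  m\le\Theta(\cdot,t)\le M,\qquad \|u_t(\cdot,t)\|_2\le K,\qquad \|u_x(\cdot,t)\|_2\le K
  \qquad\mbox{for a.e.~} t>1.
\end{equation}
Write $g_h(t):=\frac1h\int_t^{t+h}g(\sigma)\,d\sigma$ for Steklov averages, and let $\T$ be the
set of all $t>1$ such that $\Theta_h(\cdot,t)\to\Theta(\cdot,t)$ in $V$ as $h\searrow0$. By
Lebesgue's differentiation theorem, $(1,\infty)\setminus\T$ is a null set. For $t\in\T$, the
function $\Theta(\cdot,t)$ is continuous with values in $[m,M]$.

Both of our estimates for $\Theta$ come from the following standard chain rule. For linear $f$
it appears, also with a proof by Steklov averaging, in \cite[Lemma 4.1]{BC3}.

\begin{lem}\label{chain}
Let $s<t$ belong to $\T$, let $\beta\in C^2([m,M])$, and let $\vp\in C^1(\bom\times[s,t])$. Then
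\begin{equation}\label{cr}
  \bigg[\io\beta(\Theta)\vp\bigg]_s^t
  =\int_s^t\!\!\io\Big\{\beta(\Theta)\vp_t-\Theta_x\big(\beta'(\Theta)\vp\big)_x
  +u_t\big(f(\Theta)\beta'(\Theta)\vp\big)_x\Big\}.
\end{equation}
\end{lem}

\begin{proof}
For a.e.~time in $(1,\infty)$, define $F\in V^\star$ by
\[
  \langle F,\psi\rangle:=\io\big\{-\Theta_x\psi_x+u_t\big(f(\Theta)\psi\big)_x\big\},
  \qquad\psi\in V.
\]
By \eqref{f}, \eqref{K} and $V\hookrightarrow L^\infty(\Om)$ we have
$\|F\|_{V^\star}\le C(1+\|\Theta_x\|_2)$, so $F\in L^2_{loc}([1,\infty);V^\star)$. Identity
\eqref{wt} says that $\Theta_t=F$, and hence $\partial_t\Theta_h=F_h$. The function $\Theta_h$
takes values in $[m,M]$ and is locally absolutely continuous in time as a map into $V$. The
ordinary chain rule thus gives
\[
  \bigg[\io\beta(\Theta_h)\vp\bigg]_s^t
  =\int_s^t\!\!\io\beta(\Theta_h)\vp_t+\int_s^t\big\langle F_h,\beta'(\Theta_h)\vp\big\rangle.
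\]
As $h\searrow0$, we have $\Theta_h\to\Theta$ in $L^2((s,t);V)$ and $F_h\to F$ in
$L^2((s,t);V^\star)$. The functions $\beta'(\Theta_h)\vp$ are bounded in $L^2((s,t);V)$ and tend
to $\beta'(\Theta)\vp$ in $L^2(\Om\times(s,t))$, hence also weakly in $L^2((s,t);V)$. So the
right-hand side converges to that of \eqref{cr}. The left-hand side converges because
$s,t\in\T$.
\end{proof}

\section{Uniform convergence of $\Theta$}
We first take $\beta$ to be the entropy. Following \cite[Lemma 3.1]{W2}, this determines the
limit temperature and gives convergence on average.

\begin{lem}\label{entropy}
There is $\Tinf\in[m,M]$ such that, with $y(t):=\|\Theta(\cdot,t)-\Tinf\|_\infty^2$,
\begin{equation}\label{av}
  \int_1^\infty\!\!\io\Theta_x^2<\infty
  \qquad\mbox{and}\qquad
  \int_{t-1}^ty(s)\,ds\to0\quad\mbox{as } t\to\infty.
\end{equation}
\end{lem}

\begin{proof}
Let $S(\xi):=\int_m^\xi\frac{d\sigma}{f(\sigma)}$, and use \eqref{cr} with $\beta=S$ and
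$\vp\equiv1$. Since $fS'\equiv1$, the term containing $u_t$ vanishes, and
\[
  \io S(\Theta(\cdot,t))-\io S(\Theta(\cdot,s))
  =\int_s^t\!\!\io\frac{f'(\Theta)}{f^2(\Theta)}\Theta_x^2
  \qquad\mbox{for all $s<t$ in } \T.
\]
The left-hand side is at most $L\,S(M)$, and $f'/f^2$ has a positive minimum on $[m,M]$. This
proves the first claim. The identity also shows that
\[
  a(t):=S^{-1}\bigg(\frac1L\io S(\Theta(\cdot,t))\bigg),\qquad t\in\T,
\]
is nondecreasing, so it has a limit $\Tinf\in[m,M]$. By the mean value theorem for integrals,
$\Theta(\cdot,t)$ takes the value $a(t)$ somewhere in $\bom$. Therefore
\[
  y(t)\le2L\io\Theta_x^2(\cdot,t)+2\big(a(t)-\Tinf\big)^2\qquad\mbox{for all } t\in\T,
\]
and the second claim follows by integration.
\end{proof}

The main step is the second use of \eqref{cr}, now with a quadratic $\beta$.

\begin{lem}\label{key}
There is $C>0$ such that
\begin{equation}\label{short}
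  y(t)\le y(s)+C(t-s)^{\frac14}\qquad\mbox{for all $s,t\in\T$ with } 0<t-s\le1.
\end{equation}
\end{lem}

\begin{proof}
Let $0\le\psi\in C_0^\infty(\Om)$ with $\io\psi=1$, and let
$w\in C^\infty(\bom\times[0,\infty))$ solve the heat equation $w_\tau=w_{xx}$ with $w_x=0$ on
$\partial\Om$ and $w(\cdot,0)=\psi$. Then $w\ge0$ and $\io w(\cdot,\tau)=1$ for all $\tau\ge0$.
The coefficients of $\psi$ in the orthonormal cosine basis of $L^2(\Om)$ have modulus at most
$\sqrt{2/L}$. With $\lambda_n:=(n\pi/L)^2$, Parseval's identity thus gives
\begin{equation}\label{heat}
  \|w(\cdot,\tau)\|_V^2
  \le\frac2L\sum_{n=0}^\infty(1+\lambda_n)e^{-2\lambda_n\tau}
  \le\frac{2}{L\tau}\sum_{n=0}^\infty e^{-\lambda_n\tau}
  \le c_1^2\,\tau^{-\frac32}
  \qquad\mbox{for } \tau\in(0,1],
\end{equation}
where $c_1>0$ depends only on $L$.

Apply \eqref{cr} with $\beta(\xi):=(\xi-\Tinf)^2$ and $\vp(x,\sigma):=w(x,t-\sigma)$. Write
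$d:=\Theta-\Tinf$ and $A:=f(\Theta)+f'(\Theta)d$. Since $\vp_t=-\vp_{xx}$, the integrand on the
right of \eqref{cr} equals
\[
  -\big(d^2\vp_x\big)_x+\big(-2\Theta_x^2+2A\Theta_xu_t\big)\vp+2f(\Theta)d\,u_t\vp_x.
\]
The first term has integral zero over $\Om$, because $\vp_x=0$ on $\partial\Om$. The second is
at most $\frac12A^2u_t^2\vp$, because $\vp\ge0$. Moreover, $|A|\le2K_fM$ and
$|f(\Theta)d|\le K_fM^2$. By \eqref{K}, the integral over $\Om$ is therefore at most
\[
  2K_f^2M^2K^2\|\vp\|_\infty+2K_fM^2K\|\vp_x\|_2\le c_2\|\vp\|_V,
\]
with $c_2$ independent of $s$, $t$ and $\psi$. Together with \eqref{heat}, this yields
\begin{align*}
  \io d^2(\cdot,t)\psi
  &\le\io d^2(\cdot,s)\,w(\cdot,t-s)+c_1c_2\int_s^t(t-\sigma)^{-\frac34}\,d\sigma\\
  &\le y(s)+4c_1c_2(t-s)^{\frac14}.
\end{align*}
The supremum of the left-hand side over all such $\psi$ is $y(t)$.
\end{proof}

Averaging this inequality completes the argument for the temperature.

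\begin{lem}\label{temp}
We have $\|\Theta(\cdot,t)-\Tinf\|_\infty\to0$ as $t\to\infty$.
\end{lem}

\begin{proof}
Let $h\in(0,1)$, and let $t\in\T$ with $t>2$. The mean of \eqref{short} over $s\in(t-h,t)$ gives
\[
  y(t)\le\frac1h\int_{t-1}^ty(s)\,ds+Ch^{\frac14}.
\]
Letting $t\to\infty$ and then $h\searrow0$, we see from \eqref{av} that $y(t)\to0$ along $\T$.
This extends to all times: $\T$ is dense in $(1,\infty)$, $\Theta$ is weakly continuous into
$L^1(\Om)$, and for each $\eta>0$ the closed convex set
$\{g\in L^1(\Om):|g-\Tinf|\le\eta \mbox{ a.e.}\}$ is weakly closed.
\end{proof}

\section{Convergence of $u$. Proof of Theorem \ref{main}}
In the large time limit the temperature is constant. The temperature equation then forces the
velocity to vanish, and the wave equation leaves only the flat string.

\begin{lem}\label{disp}
We have $\|u(\cdot,t)\|_\infty\to0$ as $t\to\infty$.
\end{lem}

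\begin{proof}
Let $1<t_k\to\infty$. It suffices to show that $\|u(\cdot,t_k)\|_\infty\to0$ along a
subsequence. On the closure of $Q:=\Om\times(0,1)$, set $u^k(x,t):=u(x,t_k+t)$ and
$\Theta^k(x,t):=\Theta(x,t_k+t)$. By Lemma~\ref{temp} and \eqref{av},
\begin{equation}\label{shift}
  \Theta^k\to\Tinf\ \mbox{ in } L^\infty(Q)
  \qquad\mbox{and}\qquad
  \Theta^k_x\to0\ \mbox{ in } L^2(Q).
\end{equation}
From \eqref{K}, the inequality $\|g\|_\infty^2\le2\|g\|_2\|g_x\|_2$ for $g\in W_0^{1,2}(\Om)$,
and the continuity of $u$, we get
\[
  |u(x,t)-u(x',t')|\le K|x-x'|^{\frac12}+2K|t-t'|^{\frac12}
  \qquad\mbox{for all } x,x'\in\bom \mbox{ and } t,t'>1.
\]
By the Arzel\`a--Ascoli theorem and \eqref{K}, a subsequence satisfies $u^k\to U$ in
$C^0(\overline Q)$ and $u^k_t\rightharpoonup U_t$ in $L^2(Q)$, where $U=0$ on
$\partial\Om\times[0,1]$.

Given $\chi\in C_0^\infty(Q)$, let $\vp(x,t):=\int_0^x\chi(\xi,t)\,d\xi$. Test functions in
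\eqref{wt} need not vanish on $\partial\Om$, so the time translates of $\vp$ are admissible, and
\[
  \int_Qf(\Theta^k)u^k_t\chi
  =-\int_Q(\Theta^k-\Tinf)\vp_t+\int_Q\Theta^k_x\big(\chi-f'(\Theta^k)u^k_t\vp\big).
\]
The right-hand side tends to zero by \eqref{shift} and \eqref{K}. The left-hand side tends to
$f(\Tinf)\int_QU_t\chi$. As $f(\Tinf)>0$, it follows that $U_t=0$. Next, \eqref{wu} and
\eqref{shift} give
\[
  \int_Qu^k(\chi_{tt}-\chi_{xx})=-\int_Qf'(\Theta^k)\Theta^k_x\chi\to0,
\]
so $U_{xx}=U_{tt}=0$ in the sense of distributions. Thus $U$ is an affine function of $x$ alone
that vanishes on $\partial\Om$. Hence $U\equiv0$, and $u(\cdot,t_k)=u^k(\cdot,0)\to0$ uniformly
along the subsequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem A provides a solution satisfying \eqref{reg} and \eqref{bounds}. For any such solution,
Lemmas~\ref{temp} and~\ref{disp} give \eqref{conv} with $\Tinf\ge m>0$.
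\end{proof}

\end{document}
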